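\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\P{\mathrm{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Risk{\mathcal{R}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Greedy Variable Selection in Boosted Classification Trees:\\
Inconsistency, and Risk Bounds under Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradient boosting is considered with the trees that are used in practice, namely trees grown by the greedy CART rule rather than by exhaustive search. It is shown that this algorithm is not consistent. For every depth $d\geq2$ there is a distribution, whose Bayes classifier is a sum of trees of depth two, for which the excess risk stays bounded away from zero for all learning rates up to $1/2$ and all numbers of rounds. This holds for the quadratic, logistic and exponential losses, with gradient or Newton steps. It is then shown that growing each tree on a random subsample removes the obstruction: with the logistic loss, binned variables and a depth at least equal to the dimension, stochastic gradient boosting is universally consistent. Finally, distribution-free risk bounds are provided with respect to all sums of trees of depth two. They require a sample size polynomial in the number $p$ of variables, and logarithmic in $p$ when the trees are screened by a CART-type penalty.
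\end{abstract}

\section{Introduction}\label{sec:intro}

Classification trees \cite{BFOS84} are now often used as the building blocks of gradient boosting \cite{Fri01,Fri02}. Through implementations such as XGBoost \cite{CG16}, this combination has become a standard method of prediction for tabular data.

\subsection{Building a boosted classifier}

Boosting builds a score function by the recursion $F_{t+1}=F_t+\nu h_t$, where $\nu$ is a learning rate and $h_t$ is a tree fitted to the negative gradient $(g_i)$ of the empirical risk. Ideally,
\begin{equation}\label{eq:ideal}
h_t\in\mathop{\mathrm{argmin}}_{h\text{ tree of depth }d}\ \sum_{i=1}^n\bigl(g_i-h(X_i)\bigr)^2 .
\end{equation}
In practice Problem \eqref{eq:ideal} is not solved. It is replaced by the growing step of CART, which chooses one split at a time.

The classical consistency theorems for boosting \cite{ZY05,BT07,BC21} require \eqref{eq:ideal}, or a similar problem, to be solved exactly or with a vanishing error. Other analyses assume that each tree is sufficiently correlated with the gradient \cite{GB11}. Still others assume that the splits eventually stop adapting to the responses \cite{ZH22}, or replace the greedy rule by a softmax choice among random proposals \cite{DD22}. Ki and Guntuboyina \cite{KG26} recently obtained convergence rates for a constrained version of the optimization problem behind XGBoost, and left the analysis of the greedy algorithm as an open problem. To our knowledge, even its consistency was undecided.

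\subsection{Greedy trees and variable selection}

The two procedures differ in the way they select variables. Gey and Mary-Huard \cite{GMH11} studied the exhaustive selection of a tree $T$ from $n$ observations of $p$ variables. Under a strong margin assumption, they proved a risk bound for the penalty
\begin{equation}\label{eq:pen}
pen(T)=C\,\frac{\log n+\log p}{n}\,|T| ,
\end{equation}
where $|T|$ is the number of leaves. Their simulations suggest that greedy selection behaves in the same way. For a single tree this can fail badly. Tan, Klusowski and Balasubramanian \cite{TKB24} showed that greedy trees and random forests need $e^{\Omega(p)}$ observations to learn the exclusive-or of two among $p$ uniform bits.

One may expect boosting to repair this defect. The variables that are chosen first are progressively fitted, so the other ones should get their turn, and sampling noise breaks the symmetry of the exclusive-or. The question is whether a long sequence of greedy selections does the work of an exhaustive one.

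\subsection{Contribution}

We show that the answer depends on whether the observations are subsampled.

Without subsampling the answer is negative, even in fixed dimension with $n\to\infty$ (Theorem~\ref{th:neg}). Slowly vanishing residuals can occupy the upper levels of the trees forever, so that an interaction between two variables is never examined. For the logistic loss, an example with two independent variables and no label noise keeps the error above a constant arbitrarily close to $1/4$ (Proposition~\ref{prop:plane}).

With subsampling at any fixed rate, the same greedy rule explores enough to be universally consistent on binned variables (Theorem~\ref{th:cons}). For interactions of order two this exploration can be quantified, without any assumption on the distribution (Theorem~\ref{th:risk}). The cost of variable selection is then polynomial in $p$, and a penalty of the form \eqref{eq:pen} makes it logarithmic.

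Section~\ref{sec:context} describes the framework and the algorithms. The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:discussion}. Section~\ref{sec:proofs} contains the proofs.

\section{Context}\label{sec:context}

\subsection{Classification framework}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of $(X,Y)\in\R^p\times\{-1,1\}$, with law $\P$ and empirical measure $\P_n$. A score $F:\R^p\to\R$ predicts $1$ where $F>0$ and $-1$ elsewhere. Its misclassification rate is $\Risk(F)$, and $\Risk^*$ is the Bayes risk. The \emph{strong margin assumption}, called MA(2) in \cite{GMH11}, states that $|\E[Y\mid X]|$ is bounded away from zero.

Scores are fitted with a loss $\phi(YF(X))$, where $\phi$ is one of
\[
\log(1+e^{-z}),\qquad \tfrac12(1-z)^2,\qquad e^{-z}.
\]
We write $L(F)=\P\phi(YF(X))$ and $L_n(F)=\P_n\phi(YF(X))$.

\subsection{Thresholds and boxes}

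The thresholds allowed in the trees are either unrestricted, or taken from a fixed \emph{grid} with at most $b$ values per variable, as in histogram-based implementations. In the unrestricted case we set $b=n$. In both cases,
\[
\Lambda=\log(3bp).
\]
A \emph{half-space} is $\R^p$ or a set $\{x^j\leq s\}$ or $\{x^j>s\}$, where $s$ is an allowed threshold. A \emph{box of order $k$} is an intersection of $k$ half-spaces. The sums of trees of depth $k$ are the linear combinations of indicators of such boxes. We denote by $\mathcal F_2$ the set of these combinations for $k=2$. For $f\in\mathcal F_2$, $\|f\|_1$ is the infimum of the sum of the absolute values of the coefficients.

\subsection{Boosting with greedy trees}\label{sec:algo}

The parameters are a depth $d$, a learning rate $\nu\in(0,1]$ and a subsampling rate $q\in(0,1]$. Starting from $F_0=0$, round $t$ consists of the following steps.
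\begin{enumerate}
\item Compute $g_i=-Y_i\phi'(Y_iF_t(X_i))$. Draw a subsample $S$ by keeping each index independently with probability $q$. For $A\subset\R^p$, put
\[
G(A)=\sum_{i\in S,\,X_i\in A}g_i,\qquad W(A)=\#\{i\in S:X_i\in A\}.
\]
\item Grow a tree from the root $\R^p$, which has depth $0$. A node $A$ of depth less than $d$ is split into $A_L=A\cap\{x^j\leq s\}$ and $A_R=A\setminus A_L$ so as to maximize
\begin{equation}\label{eq:crit}
\frac{G(A_L)^2}{W(A_L)}+\frac{G(A_R)^2}{W(A_R)}
\end{equation}
among the splits whose two parts meet the subsample. If there is no such split, $A$ is a leaf. Ties are broken arbitrarily.
\item Let $h_t=G(A)/W(A)$ on each leaf $A$, with $0/0=0$, and set $F_{t+1}=F_t+\nu h_t$.
\end{enumerate}
Criterion \eqref{eq:crit} is the least squares criterion of CART. With the logistic loss, we call this algorithm the \emph{plain version}.

In the \emph{Newton versions}, $W(A)$ is replaced by
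\[
\lambda+\sum_{i\in S,\,X_i\in A}\phi''(Y_iF_t(X_i)),\qquad\lambda\geq0\text{ fixed}.
\]
The replacement is made either in step 3 only, as in \cite{Fri01}, or in steps 2 and 3, as in LogitBoost, Gentle AdaBoost \cite{FHT00} and XGBoost \cite{CG16}.

\section{Results}\label{sec:results}

\subsection{Inconsistency without subsampling}

\begin{theorem}\label{th:neg}
For every $d\geq2$ there exist $p$, $c>0$ and a distribution on $\{0,1\}^p\times\{-1,1\}$ with the following properties.
\begin{enumerate}
\item[(i)] The strong margin assumption holds, and every function on the support of $X$ is a sum of trees of depth two.
\item[(ii)] Take $q=1$, unrestricted thresholds, any of the three losses, and any of the versions of Section~\ref{sec:algo}. With probability tending to one as $n\to\infty$,
\[
\Risk(F_t)\geq\Risk^*+c\qquad\text{for all }t\geq0\text{ and all }\nu\in(0,1/2].
\]
\end{enumerate}
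\end{theorem}

The constant $c$ given by the proof is small, and $p$ is large. For the plain version there is a simpler example with a large error.

\begin{proposition}\label{prop:plane}
Let $d\geq2$ and let $\delta>0$ be small enough. Let $X^1\in\{0,\dots,d\}$ and $X^2\in\{0,1\}$ be independent, with $X^2$ uniform, $\P(X^1=0)=\P(X^1=1)$, and $\P(X^1=k)=\delta^{d+1-k}$ for $2\leq k\leq d$. Let
\[
Y=(-1)^{X^1+X^2}\ \text{ if }X^1\leq1,\qquad Y=(-1)^{X^1}\ \text{ if }X^1\geq2 .
\]
Then $\Risk^*=0$. Yet, with probability tending to one, the plain version with $q=1$ and unrestricted thresholds satisfies $\Risk(F_t)\geq1/4-\delta$ for all $t\geq0$ and all $\nu\in(0,1]$.
\end{proposition}

\paragraph{Stopping rule and learning rate}
The lower bounds hold simultaneously for all $t$ and $\nu$. They therefore apply when these parameters depend on $n$ or are chosen by hold-out or cross-validation.

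\paragraph{Role of the greedy search}
In both examples the trees can represent every function of $X$. The failure is one of optimization: the training error also stays away from its minimum. It is not caused by ties, since the proofs cover all empirical distributions in a neighborhood of $\P$.

\paragraph{Mechanism}
Both examples contain a set $B$ of four points on which the label is an exclusive-or. In every tree, exactly $d-1$ splits are spent above $B$. The last split fits the main effects on $B$, and does so faster than the residuals elsewhere vanish. These main effects thus never become large enough to be selected higher in the tree, and $B$ is never cut twice.

\subsection{Consistency with subsampling}

For a grid $\mathcal G$, let $\Risk^*_{\mathcal G}$ be the smallest risk of a classifier that is constant on the cells of $\mathcal G$.

\begin{theorem}\label{th:cons}
Fix $q\in(0,1)$ and $d\geq p$. Run the plain version with any learning rate $\nu_n\in(0,1]$ for $M_n\geq n/\nu_n$ rounds. Let $\hat t$ minimize the training error of $F_t$ over $t<M_n$. For every grid $\mathcal G$,
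\[
\sup_{\P}\ \bigl(\E\Risk(F_{\hat t})-\Risk^*_{\mathcal G}\bigr)\longrightarrow0 .
\]
Consequently, there is a deterministic sequence of grids $(\mathcal G_n)$ for which $\E\Risk(F_{\hat t})\to\Risk^*$ for every distribution on $\R^p\times\{-1,1\}$.

For a fixed distribution and a fixed grid, the convergence to $\Risk^*_{\mathcal G}$ also holds when $d<p$, provided the indicator of each cell is almost surely equal to a sum of trees of depth $d$.
\end{theorem}

\paragraph{Role of subsampling}
Theorem~\ref{th:cons} applies to the two distributions above, with a grid that separates the values of each variable. On these distributions the plain version is consistent for every fixed $q<1$ and inconsistent for $q=1$. Subsampling is usually presented as a way to reduce variance and computing time. Here it determines whether the empirical risk is minimized at all.

\subsection{Risk bounds}

We now let $p$ be large. Two optional steps are considered.
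\begin{itemize}
\item \emph{Penalization with parameter $\alpha$.} Once the tree $T$ has been grown on the subsample, its leaf values are recomputed as means of $(g_i)$ over the whole sample. The resulting function $h$ is used if
\[
\P_n(g-h)^2+\alpha|T|\leq\P_ng^2 ,
\]
and is replaced by $0$ otherwise.
\item \emph{Rescaling.} At the end of each round, the score $F$ is replaced by $sF$, where $s$ minimizes $L_n(sF)$ over $[0,1]$.
\end{itemize}

\begin{theorem}\label{th:risk}
Let $d\geq2$ and $q\in(0,1)$. There is a constant $C$, depending only on $d$ and $q$, such that the following holds for every distribution, every $\nu\in(0,1]$ and every $\eps\in(0,1)$. Run the plain version for $M$ rounds in one of two regimes:
\begin{description}
\item[(A)] without penalization, with $n\geq(3bp)^{C/\eps^5}$ and $M=\lceil\eps^2n/(\nu\Lambda)\rceil$;
\item[(B)] with penalization at $\alpha=\Lambda/(\eps^2n)$, with $n\geq C\Lambda/\eps^6$ and $M\geq n(3bp)^{C/\eps^4}/\nu$.
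\end{description}
If $\hat t$ minimizes $\P_n(1+e^{YF_t(X)})^{-1}$ over $t<M$, then
\begin{equation}\label{eq:hinge}
\E\Risk(F_{\hat t})\leq\inf_{f\in\mathcal F_2}\Bigl\{2\,\E\bigl(1-Yf(X)\bigr)_++C\eps\,(1+\|f\|_1)\Bigr\}.
\end{equation}
If rescaling is used and $\hat t$ minimizes $L_n(F_t)$ over $t<M$, then
\begin{equation}\label{eq:oracle}
\E L(F_{\hat t})\leq\inf_{f\in\mathcal F_2}\Bigl\{L(f)+C\eps\,(1+\|f\|_1)\Bigr\}.
\end{equation}
\end{theorem}

\paragraph{Variable selection}
No assumption is made on the dependence between variables or on the presence of main effects. For the exclusive-or of two among $p$ bits, the right-hand side of \eqref{eq:hinge} is $O(\eps)$. Stochastic gradient boosting, with neither optional step, thus learns this function from polynomially many observations, whereas random forests need exponentially many \cite{TKB24}. By Proposition~\ref{prop:plane}, \eqref{eq:hinge} is false in regime (A) when $q=1$.

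\paragraph{Form of the penalty}
With unrestricted thresholds, the penalty $\alpha|T|$ of regime (B) has the form \eqref{eq:pen}. The smallest admissible $\eps$ is of order $(\log(np)/n)^{1/6}$, so the remainder term vanishes as soon as $\log p=o(n)$.

\paragraph{Number of rounds}
For fixed $\eps$ and $\nu$, a number of rounds polynomial in $n$ and $p$ suffices. The degree of the polynomial grows as $\eps$ decreases. The result is a guarantee for the greedy algorithm, and gives no computational gain over the enumeration of trees of depth two.

\section{Discussion}\label{sec:discussion}

Biau, Devroye and Lugosi \cite{BDL08} gave an example, made of stripes and a checkerboard, in which a single greedy tree keeps cutting the stripes. Proposition~\ref{prop:plane} uses the same idea of a distraction. The additional difficulty in boosting is that the distraction is itself being fitted, and has to dominate the sampling noise for infinitely many rounds. In Proposition~\ref{prop:plane} it survives because the logistic gradient decreases only polynomially on a region with a constant label. This is no longer true for the quadratic loss or for Newton steps. In Theorem~\ref{th:neg} it is spread over many points, of which each tree can fit only a few.

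The negative result of Long and Servedio \cite{LS10} on convex boosting is of another nature. There, the minimizer of the convex risk over the span of the base classifiers is a poor classifier. Here the span contains all functions, and the algorithm does not minimize the risk.

That resampling may help a greedy tree out of a poor local optimum is the idea behind bumping \cite{TK99}. Our proofs make it quantitative by a change of measure. A subsample in which some boxes are slightly over-represented is not too unlikely, and on such a subsample an interaction looks like a main effect. The rescaling step is borrowed from relaxed greedy algorithms, see \cite{BCDD08}. It is needed only for \eqref{eq:oracle}.

Several questions remain open. Our counterexamples have discrete variables, so they do not settle the case of a design with a density and unrestricted thresholds, nor the question of rates raised in \cite{KG26} for such designs. The positive results are proved for the plain version only, and Theorem~\ref{th:cons} gives no usable rate for refining the grid. Finally, the exponents in Theorem~\ref{th:risk} are not claimed to be optimal, and we do not know whether that theorem extends to interactions of every order.

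\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}\label{sec:prelim}

This subsection concerns one round of the plain version with $q<1$, and is used only for Theorems~\ref{th:cons} and~\ref{th:risk}. The data and the vector $g\in[-1,1]^n$ are fixed, so only $S$ is random. Constants $C$ depend only on $d$ and $q$. For a box $A$, put
\[
\mu(A)=\P_n(A),\qquad\gamma(A)=\P_n(g\1_A),\qquad a(A)=\gamma(A)/\sqrt{\mu(A)} .
\]
The subsample versions are $\hat\mu=W/(qn)$, $\hat\gamma=G/(qn)$ and $\hat a=\hat\gamma/\sqrt{\hat\mu}$, always with $0/0=0$. Define
\[
\rho_k=\max_{A\text{ of order }k}|\gamma(A)|,\qquad\Gamma=\sum_{A\text{ leaf}}a(A)^2 .
\]
By the Cauchy--Schwarz inequality, $\Gamma\geq a(A)^2$ for every node $A$. The greedy rule will be used only through the following property.
\begin{description}
\item[(G)] If $A$ is a node of depth $j<d$ and $H$ is a half-space, there is a node $A'$ of depth at most $j+1$ with $|\hat a(A')|\geq|\hat a(A\cap H)|/\sqrt2$.
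\end{description}
Indeed, \eqref{eq:crit} is proportional to $\hat a(A_L)^2+\hat a(A_R)^2$. If $H$ defines an admissible split, one of the two children of $A$ is therefore suitable. Otherwise $\hat a(A\cap H)$ equals $0$ or $\hat a(A)$, and we take $A'=A$.

\begin{lemma}\label{lem:tilt}
There is $\zeta=C\sqrt{\Lambda/n}$ with the following property. Let $0\leq\tau_i\leq\bar\tau\leq1-q$ for $i\leq n$, and put $a_\tau(A)=\P_n\bigl((1+\tau)g\1_A\bigr)/\sqrt{\mu(A)}$. With probability at least $\frac14\exp(-Cn\bar\tau^2)$, all boxes of order $d$ satisfy
\begin{equation}\label{eq:tilt}
\tfrac12|a_\tau(A)|-\zeta\leq|\hat a(A)|\leq|a_\tau(A)|+\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the law under which index $i$ is kept with probability $q(1+\tau_i)$, independently of the others. Let $\mu_\tau$ and $\gamma_\tau$ be the expectations of $\hat\mu$ and $\hat\gamma$ under $Q$, and set
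\[
\xi=\max_{A:\,\mu(A)>0}\frac{|\hat\mu(A)-\mu_\tau(A)|\vee|\hat\gamma(A)-\gamma_\tau(A)|}{\sqrt{\mu(A)}} .
\]
The boxes of order $d$ have at most $e^{C\Lambda}$ traces on any set of $2n$ points. Hoeffding's inequality gives $Q(\xi>x)\leq4e^{C\Lambda-2q^2nx^2}$, hence
\begin{equation}\label{eq:xi}
\E_Q\,\xi^2\leq C\Lambda/n .
\end{equation}
Fix $A$ with $\mu(A)>0$ and let $v=\hat\gamma/\hat\mu\in[-1,1]$. Since $\mu\leq\mu_\tau\leq2\mu$,
\begin{equation}\label{eq:leaf}
|\gamma_\tau-v\mu_\tau|\leq2\xi\sqrt\mu,\qquad|\sqrt{\hat\mu}-\sqrt{\mu_\tau}|\leq\xi .
\end{equation}
Thus $\hat a=v\sqrt{\hat\mu}$ is within $3\xi$ of $\gamma_\tau/\sqrt{\mu_\tau}$. So \eqref{eq:tilt} holds on the event $E=\{3\xi\leq\zeta\}$, and \eqref{eq:xi} gives $Q(E)\geq1/2$ for a suitable $\zeta$.

Under the true law of $S$, the density of $Q$ has second moment
\[
\prod_{i=1}^n\Bigl(1+\frac{q\tau_i^2}{1-q}\Bigr)\leq e^{Cn\bar\tau^2}.
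\]
By the Cauchy--Schwarz inequality, $E$ has probability at least $Q(E)^2e^{-Cn\bar\tau^2}$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $h$ be the tree fitted at the score $F$, and let $\bar h$ be the same tree with leaf means computed on the whole sample. Then $\P_n\bar h^2=\Gamma$ and $L_n(F)-L_n(F+\nu\bar h)\geq\nu\Gamma/2$. Moreover,
\[
\E\P_nh^2\leq2\E\Gamma+\frac{C\Lambda}n,\qquad
L_n(F)-\E L_n(F+\nu h)\geq\frac\nu2\Bigl(\E\Gamma-\frac{C\Lambda}n\Bigr).
\]
\end{lemma}

\begin{proof}
The identity $\P_n\bar h^2=\Gamma$ is the definition of $\Gamma$. For any $f$ that is constant on the leaves, $\P_n(gf)=\P_n(\bar hf)$. Since $\phi''\leq1$ and $\nu\leq1$,
\[
L_n(F)-L_n(F+\nu f)\geq\nu\P_n(\bar hf)-\frac\nu2\P_nf^2=\frac\nu2\bigl(\Gamma-\P_n(f-\bar h)^2\bigr).
\]
Take $f=\bar h$, then $f=h$. By \eqref{eq:leaf} with $\tau=0$ we have $\P_n(h-\bar h)^2\leq2^{d+2}\xi^2$, and \eqref{eq:xi} concludes.
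\end{proof}

Write $\Gamma_t$ and $\rho_{k,t}$ for the values at round $t$. Since $L_n(0)=\log2$ and $L_n\geq0$, the algorithm without penalization satisfies, conditionally on the data,
\begin{equation}\label{eq:budget}
\sum_{t<M}\nu\,\E\Gamma_t\leq2\log2+C\nu M\Lambda/n .
\end{equation}
This remains true with rescaling, which can only decrease $L_n$.

\subsection{Proof of Theorem \ref{th:neg}}\label{sec:proofneg}

We first construct a trap for a deterministic model of least squares boosting that tolerates small errors. We then show that every version of the algorithm follows this model.

Let $\pi$ be a probability with support $\Omega\subset\{0,1\}^p$, and let $\pi(e\mid A)$ denote the mean of a function $e$ on $A$. An \emph{$\eps$-run} of depth $d$ and step $\nu$ is a finite or infinite sequence $e_0,e_1,\dots$ of functions on $\Omega$ in which each term $e$ gives the next one, $e^+$, as follows. Every nonempty $A\subset\Omega$ receives three numbers, which are arbitrary subject to
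\[
\Bigl|\frac{w(A)}{\pi(A)}-1\Bigr|\leq\eps,\qquad
|v(A)-\pi(e\mid A)|\vee|v'(A)-\pi(e\mid A)|\leq\eps\max_A|e| .
\]
A tree is grown from $\Omega$. Each node of depth less than $d$ with at least two points is split along a nonconstant coordinate that maximizes the \emph{gain}
\begin{equation}\label{eq:gain}
\frac{w(A_L)w(A_R)}{w(A_L)+w(A_R)}\bigl(v(A_L)-v(A_R)\bigr)^2 .
\end{equation}
Then $e^+=e-\nu v'(A)$ on each leaf $A$. A positive multiple of an $\eps$-run is an $\eps$-run.

A \emph{square} is a set $B\subset\Omega$ of four points of equal mass that differ only in their first two coordinates. A function is \emph{additive on $B$} if its restriction to $B$ is affine in $(x^1,x^2)$.

\begin{lemma}\label{lem:trap}
For every $d\geq1$ there exist $(\Omega,\pi)$, a square $B$, a function $u$ with mean zero that vanishes exactly on $B$, and constants $\eps,c,C>0$, with the following properties. Every function on $\Omega$ is a polynomial of degree at most two. Moreover, consider any $\eps$-run of depth $d$ and step $\nu\in(0,1/2]$ such that $e_0$ is additive on $B$ and $\|e_0-u\|_\infty\leq\eps$. Then:
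\begin{enumerate}
\item[(a)] every internal node of every tree contains $B$ or is disjoint from it;
\item[(b)] $\|e_t\|_\infty\leq C\exp(-c\nu t)$ for all $t$.
\end{enumerate}
\end{lemma}

Note that (a) keeps $e_t$ additive on $B$.

\begin{proof}
\emph{Step 1: depth one.} Take $\Omega=B=\{0,1\}^2$ and $u=0$. Write $e=a_0+a_1(-1)^{x^1}+a_2(-1)^{x^2}$, and let $\|e\|_B^2=a_0^2+a_1^2+a_2^2$ be the mean of $e^2$ on $B$. The gain of coordinate $j$ is $a_j^2+O(\eps)\|e\|_B^2$. The selected coordinate therefore satisfies $a_0^2+a_j^2\geq(1/2-O(\eps))\|e\|_B^2$. The update multiplies $a_0$ and $a_j$ by $1-\nu$, up to an error of norm $O(\eps\nu)\|e\|_B$. For small $\eps$ this gives
\begin{equation}\label{eq:stump}
\|e^+\|_B\leq(1-\nu/4)\|e\|_B .
\end{equation}

\emph{Step 2: construction for $d\geq2$.} We start from a \emph{core} $(\Omega',\pi',u')$, with constants $\eps',c',C'$. It is the example of depth $d-2$ if $d\geq3$, and the example of Step~1 if $d=2$. Add $K$ coordinates $z_1,\dots,z_K$, all equal to $1$ on the core. Add also $K+1$ points: the origin $\omega_0$ and, for $1\leq k\leq K$, the point $\omega_k$ whose only nonzero coordinate is $z_k$. Set
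\[
\begin{array}{lll}
\pi=\delta^2\pi'\text{ on }\Omega',&\quad\pi(\omega_k)=\delta,&\quad\pi(\omega_0)=1-K\delta-\delta^2,\\[2pt]
u=\kappa u'\text{ on }\Omega',&\quad u(\omega_k)=1,&\quad u(\omega_0)=-K\delta/\pi(\omega_0).
\end{array}
\]
We have $\1_{\Omega'}=z_1z_2$ and $\1_{\{\omega_k\}}=z_k-z_1z_2$, and the old coordinates vanish outside $\Omega'$. Hence the polynomials of degree at most two still span all functions.

The proof involves one more constant $R$. The constants are chosen in the order $R$, $K$, $\kappa$, and finally $\delta$ and $\eps\leq\kappa\eps'$. We take $\kappa\leq1$, and $K>d$ so large that
\[
\beta:=\frac{48d}{K-d}\leq\frac12 .
\]
The notation $o(\cdot)$ refers to $\delta,\eps\to0$, and is uniform in $t$ and $\nu$.

Put $y_k=e(\omega_k)-e(\omega_0)$. Let $s$ be the mean of the $K-d$ smallest $y_k$, and let $r$ be the largest of these $K-d$ values. Let $\|e\|'$ be $\max_{\Omega'}|e|$ if $d\geq3$, and $\|e\|_B$ if $d=2$. We prove by induction on $t$ that
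\begin{equation}\label{eq:inv}
0<r/8\leq y_k\leq32s\ \text{ for all }k,\qquad|e(\omega_0)|\leq s/4,\qquad\|e\|'\leq Rs .
\end{equation}
At time $0$ we have $y_k=1+o(1)$ and $e(\omega_0)=o(1)$, so \eqref{eq:inv} holds if $\kappa$ is small. Note that \eqref{eq:inv} implies $s\leq r\leq8s$ and $\|e\|_\infty=O(s)$.

\emph{Step 3: the new points.} Assume \eqref{eq:inv}. At the root, the gain of $z_k$ is $(1+o(1))\delta y_k^2$. An old coordinate cuts off a subset of the core, and its gain is $O(\delta^2s^2)$. So the root is split along some $z_k$, and one of its children is $\{\omega_k\}\cup\Omega'$.

Below the other child, the only possible splits isolate one point $\omega_l$, with gain $(1+o(1))\delta y_l^2$. Thus $d-1$ further points are isolated. Call their indices, together with $k$, the \emph{selected} indices. Let $y^*$ be the largest $y_l$ over unselected $l$. Every selected value is at least $y^*/2$. Since $r$ is the $(d+1)$-th largest value,
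\[
r\leq y^*\leq2r .
\]
The unselected points share the leaf of $\omega_0$, whose value is $e(\omega_0)+o(s)$. The leaf of a selected $\omega_l$ contains besides $\omega_l$ only points of the core, so its value is $e(\omega_l)+o(s)$. Therefore $e^+(\omega_0)=(1-\nu)e(\omega_0)+o(\nu s)$, and
\[
y_l^+=y_l\ \text{ if $l$ is unselected},\qquad
(1-\tfrac32\nu)y_l\leq y_l^+\leq(1-\tfrac12\nu)y_l\ \text{ if $l$ is selected}.
\]
In particular $r^+\leq r$, and a selected index satisfies $y_l^+\geq y_l/4\geq r/8$. So $y_l^+\geq r^+/8>0$ for all $l$.

If a selected index is among those of the $K-d$ smallest new values, then $y_l-y_l^+\leq6\nu y_l^+\leq6\nu r\leq48\nu s$. Summing over these $K-d$ indices gives
\begin{equation}\label{eq:slow}
s^+\geq(1-\beta\nu)s .
\end{equation}
The unselected values are at most $2r\leq16s\leq32s^+$. The selected ones are now at most $(1-\nu/2)32s\leq32s^+$. Likewise $|e^+(\omega_0)|\leq(1-\nu/2)s/4\leq s^+/4$. Only the last inequality of \eqref{eq:inv} remains to be checked.

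Finally, $\sum_ly_l$ decreases by at least $\nu r/4\geq\nu\sum_ly_l/(128K)$, and $s\leq\sum_ly_l/K$. So (b) holds as long as \eqref{eq:inv} does.

\emph{Step 4: the core when $d\geq3$.} Every split of $\{\omega_k\}\cup\Omega'$ cuts off a nonempty subset $A$ of $\Omega'$. The choice $A=\Omega'$ is available through $z_l$, $l\neq k$. Since $k$ is selected, $e(\omega_k)\geq r/2-s/4\geq s/4$. The gain of $A$ is therefore
\[
(1+o(1))\,\delta^2\pi'(A)\,e(\omega_k)^2(1+\vartheta_A)^2,\qquad|\vartheta_A|\leq4R .
\]
Choose $R<1/4$ so small that $(1-\min\pi')(1+4R)^2<(1-4R)^2$. Then $A=\Omega'$ wins, and the core is a node of depth two.

It follows that the restrictions of $e_0/\kappa,\dots,e_{t+1}/\kappa$ to the core form an $\eps'$-run of depth $d-2$, started within $\eps'$ of $u'$. The lemma at depth $d-2$ gives (a), and also
\[
\|e_{t+1}\|'\leq\kappa C'\exp(-c'\nu(t+1)).
\]
By \eqref{eq:slow}, $s_{t+1}\geq\frac12\exp(-2\beta\nu(t+1))$. Choosing $K$ with $2\beta\leq c'$, and $\kappa\leq R/(2C')$, completes the induction.

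\emph{Step 5: the core when $d=2$.} The node $\{\omega_k\}\cup B$ is split only once, so (a) holds. The split cuts off one of the sets $B$, $B\cap\{x^1=1\}$ and $B\cap\{x^2=1\}$. For such a set $A$, let $\Pi_Ae=\pi(e\mid A)\1_A$, which is an orthogonal projection for $\|\cdot\|_B$. The three indicators span the additive functions, so $\max_A\|\Pi_Ae\|_B\geq c_1\|e\|_B$. Here and below, $c_1,c_2,C_1,C_2$ are positive absolute constants.

Since $|e(\omega_k)|\leq33s$, the square root of the gain of $A$, divided by $\delta$, is within $33s+o(s)$ of $\|\Pi_Ae\|_B$. The chosen set thus satisfies
\[
\|\Pi_Ae\|_B\geq c_1\|e\|_B-C_1s,\qquad\|e^+-(e-\nu\Pi_Ae)\|_B\leq C_1\nu s .
\]
Combining this with $\|e-\nu\Pi_Ae\|_B^2\leq\|e\|_B^2-\nu\|\Pi_Ae\|_B^2$, we obtain
\[
\|e^+\|_B\leq(1-c_2\nu)\|e\|_B+C_2\nu s,\qquad c_2\leq 1 .
\]
Choose $R=2C_2/c_2$, and $K$ with $\beta\leq c_2/2$. Then $\|e^+\|_B\leq(1-c_2\nu/2)Rs\leq Rs^+$ by \eqref{eq:slow}, which completes the induction.
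\end{proof}

We now prove the theorem. Take the objects of Lemma~\ref{lem:trap}, and let $X$ have law $\pi$. On $B$, let $Y=(-1)^{X^1+X^2}$. Outside $B$, let $\E[Y\mid X]=\eta\,u(X)$, where $\eta>0$ is a small constant. Property (i) is clear.

Let $F^\circ$ minimize $L_n$ among the functions on $\Omega$ that are additive on $B$. For small $\eta$, the population version of this strictly convex problem has a unique solution. It vanishes on $B$, because $Y$ is orthogonal there to the additive functions. Outside $B$ it equals $\eta'u+o(\eta)$ as $\eta\to0$, where $\eta'=-\eta\phi'(0)/\phi''(0)>0$.

We work on the event that the empirical frequencies of $(X,Y)$ are sufficiently close to the true ones. Its probability tends to one, and it depends neither on $t$ nor on $\nu$. On this event $F^\circ$ exists and is close to the population solution. Put
\[
e_t=(F^\circ-F_t)/\eta' .
\]
For small $\eta$ we have $\|e_0-u\|_\infty\leq\eps$, and $e_0$ is additive on $B$. We claim that $(e_t)$ is an $\eps$-run.

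Suppose that this holds up to time $t$. By (b), $F_t$ and $F^\circ$ are $O(\eta)$ on $\Omega$. Call $A\subset\Omega$ \emph{regular} if $\1_A$ is additive on $B$. For such a set, the first-order condition for $F^\circ$ reads $\sum_{X_i\in A}Y_i\phi'(Y_iF^\circ(X_i))=0$. The mean value theorem then gives
\begin{equation}\label{eq:linear}
G(A)=\sum_{X_i\in A}\phi''(\theta_i)\,(F^\circ-F_t)(X_i),\qquad\theta_i=O(\eta).
\end{equation}
In every version and for large $n$, $W(A)=nw_0\pi(A)(1+O(\eta))$. Here $w_0$ is $1$ or $\phi''(0)$, and may differ between steps 2 and 3 of the algorithm. Hence, for regular $A$,
\[
\frac{G(A)}{W(A)}=\eta'\,\frac{\phi''(0)}{w_0}\Bigl(\pi(e_t\mid A)+O(\eta)\max_A|e_t|\Bigr).
\]
Moreover, criterion \eqref{eq:crit} equals
\[
\frac{G(A)^2}{W(A_L)+W(A_R)}+\frac{W(A_L)W(A_R)}{W(A_L)+W(A_R)}\Bigl(\frac{G(A_L)}{W(A_L)}-\frac{G(A_R)}{W(A_R)}\Bigr)^2,
\]
and the first term does not depend on the split.

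For small $\eta$, the quantities computed by the algorithm on regular sets are therefore, after normalization, admissible values of $w,v,v'$. The step is $\nu\phi''(0)/w_0\leq1/2$, with the $w_0$ of step 3. Assign the exact values to the other sets, and grow the tree of the $\eps$-run, breaking ties as the algorithm does. By (a), all the candidate children of its internal nodes are regular. It is thus the tree grown by the algorithm, and the claim follows.

Consequently every $F_t$ is additive on $B$. Its values on $B$ satisfy $F_t(0,0)+F_t(1,1)=F_t(0,1)+F_t(1,0)$, so it misclassifies at least one of the four points. This gives (ii) with $c=\pi(B)/4$. \qed

\paragraph{Remark} In this example $\E Y=0$, so the best empirical constant tends to zero. The proof is unchanged if the algorithm is started from that constant.

\subsection{Proof of Proposition \ref{prop:plane}}

Let $B=\{x^1\leq1\}$, and call $\{x^1=k\}$, for $k\geq2$, the $k$-th stripe. We show by induction on $t$ that every tree cuts off the stripes $d,d-1,\dots,2$ in this order, and then splits $B$ once. Assume that this holds before round $t$.

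The gradient is constant on each stripe, so splits inside a stripe have no effect. On all stripes $YF_t=z_t$ and $g=Ya_t$, where $a_t=1/(1+e^{z_t})$ and $z_t$ follows the recursion $z\mapsto z+\nu/(1+e^z)$ from $z_0=0$. Each step increases $e^z$ by at most $2\nu$. Hence
\[
a_t\geq\frac1{2+2\nu t}.
\]
On $B$, the algorithm has performed boosting at depth one. Let $F^\circ$ be the additive minimizer of the empirical risk on $B$, which tends to $0$ in probability. The reduction of Section~\ref{sec:proofneg} and \eqref{eq:stump}, with step $\nu/4$, give $\|F^\circ-F_t\|_B\leq e^{-\nu t/16}\|F^\circ\|_B$. By \eqref{eq:linear}, if $A$ is $B$ or a half of $B$ cut by one coordinate, then
\[
\frac{|G(A)|}{na_t}\leq C(2+2\nu t)e^{-\nu t/16}\|F^\circ\|_B\leq C'\|F^\circ\|_B .
\]

Consider the node $\{x^1\leq k\}$ with $k\geq2$. Up to an error that tends to zero uniformly in $t$ and $\nu$, criterion \eqref{eq:crit} divided by $na_t^2$ is the population criterion for the response equal to $Y$ on the stripes and to $0$ on $B$. Put $m=\delta^{d+1-k}$. This population criterion is
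\begin{itemize}
\item at least $m$ for the split that cuts off the $k$-th stripe alone;
\item $m(1-3\delta+O(\delta^2))$ for a split that cuts off several stripes, because their labels alternate;
\item $O(m^2)$ for the two splits that cut $B$.
\end{itemize}
For small $\delta$ the first split wins strictly, which completes the induction. Thus $F_t$ is additive on $B$, and $\Risk(F_t)\geq\P(B)/4\geq1/4-\delta$. \qed

\subsection{Proof of Theorem \ref{th:cons}}

By \eqref{eq:budget}, the average of $\E\Gamma_t$ is $O(1/n)$. The next lemma shows that $\E\Gamma$ is of larger order whenever some box is correlated with the gradient.

\begin{lemma}\label{lem:explore}
Fix a grid, $d$ and $q\in(0,1)$. For all $\rho,K>0$ there is $n_0$ such that, for all $n\geq n_0$, all data and all $g\in[-1,1]^n$ with $\rho_d\geq\rho$, one has $\E\Gamma\geq K/n$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. There are finitely many boxes. Along a subsequence, we may therefore fix half-spaces with $|\gamma(H_1\cap\dots\cap H_d)|\geq\rho$. Put $B_k=H_{k+1}\cap\dots\cap H_d$ for $0\leq k<d$, and $B_d=\R^p$. Define
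\[
a_k(A)=\gamma(A\cap B_k)/\sqrt{\mu(A)}\in[-1,1] .
\]
Then $a_d=a$, $|a_0(\R^p)|\geq\rho$, and
\begin{equation}\label{eq:up}
|a_{k+1}(A\cap H_{k+1})|\geq|a_k(A)|\qquad(0\leq k<d).
\end{equation}
Along a further subsequence, for every box $A$ of order $d$, all $a_k(A)$ converge and $\sqrt n|a(A)|$ converges in $[0,\infty]$.

Say that $A$ has \emph{rank} $d$ if $\sqrt n|a(A)|\to\infty$. Otherwise its rank is the largest $k<d$ with $\lim a_k(A)\neq0$, or $-1$ if there is none. The root has rank at least $0$. By \eqref{eq:up}, if $A$ has order $d-1$ and rank $k\in\{0,\dots,d-1\}$, then $A\cap H_{k+1}$ has rank at least $k+1$.

Let $R$ be a large constant. Apply Lemma~\ref{lem:tilt} with $\tau_i=n^{-1/2}\sum_{k=1}^{d-1}R^k\1_{B_k}(X_i)$, so that
\[
\sqrt n\,a_\tau(A)=\sqrt n\,a(A)+\sum_{k=1}^{d-1}R^ka_k(A).
\]
The event \eqref{eq:tilt} has probability bounded below by a positive constant that does not depend on $n$. There are $c_1,C_1>0$, independent of $R$, such that on this event, for large $R$ and then large $n$, the quantity $\sqrt n|\hat a(A)|$
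\begin{itemize}
\item is at most $C_1$ if $A$ has rank $-1$ or $0$;
\item lies in $[c_1R^k,C_1R^k]$ if $A$ has rank $k\in\{1,\dots,d-1\}$;
\item exceeds a deterministic sequence tending to infinity if $A$ has rank $d$.
\end{itemize}
Fix $R$ large enough. For large $n$, the value of $|\hat a|$ on any box of rank $k\geq1$ is then more than twice its value on any box of lower rank.

Suppose that the tree has a node $A$ of depth at most $j$ and rank $k$, with $j\leq k<d$. Property (G), applied with $H_{k+1}$, provides a node of depth at most $j+1$ and rank at least $k+1$. Starting from the root, we reach a node of rank $d$. Hence $n\Gamma$ exceeds a deterministic sequence tending to infinity, on an event whose probability is bounded below. This contradicts $n\E\Gamma<K$.
\end{proof}

Fix a grid. By \eqref{eq:budget}, $M_n^{-1}\sum_{t<M_n}\E\Gamma_t\leq C/n$, where $C$ now depends on the grid. Applying Lemma~\ref{lem:explore} conditionally on the past, we see that the expected fraction of rounds with $\rho_{d,t}\geq\rho$ is at most $C/K$ for $n\geq n_0$. Since $\rho$ and $K$ are arbitrary and $\rho_{d,t}\leq1$,
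\[
\E\min_{t<M_n}\rho_{d,t}\longrightarrow0,
\]
uniformly in $\P$, $\nu_n$ and $M_n$.

If $d\geq p$, the indicator of a cell $D$ is a signed sum of at most $2^p$ indicators of boxes of order $d$. Hence $\sum_D|\gamma(D)|\leq C\rho_d$. Under the last assumption of the theorem the same bound holds almost surely, with a constant depending on $\P$.

Let $\hat\eta_D$ be the proportion of labels $1$ in $D$. A score $F$ that is constant on $D$ satisfies
\[
\gamma(D)=\mu(D)\bigl(\hat\eta_D-(1+e^{-F(D)})^{-1}\bigr).
\]
If $F$ disagrees with the majority vote on $D$, the resulting increase in training error is $\mu(D)|2\hat\eta_D-1|\leq2|\gamma(D)|$. So the training error of $F_{\hat t}$ is within $2C\min_t\rho_{d,t}$ of its minimum over the classifiers that are constant on the cells. There are finitely many such classifiers, and Hoeffding's inequality gives the convergence to $\Risk^*_{\mathcal G}$.

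Finally, let $\mathcal G^{(k)}$ consist of the multiples of $2^{-k}$ in $[-k,k]$. By martingale convergence, $\Risk^*_{\mathcal G^{(k)}}\to\Risk^*$ for every $\P$. Choose $n_1<n_2<\cdots$ such that, for $n\geq n_k$, the supremum in the theorem is at most $1/k$ for the grid $\mathcal G^{(k)}$. It suffices to take $\mathcal G_n=\mathcal G^{(k)}$ for $n_k\leq n<n_{k+1}$. \qed

\subsection{Proof of Theorem \ref{th:risk}}

Constants again depend only on $d$ and $q$. We start with a quantitative counterpart of Lemma~\ref{lem:explore} for boxes of order two. Let $m=\max_H|a(H)|$, the maximum being taken over half-spaces.

\begin{lemma}\label{lem:pair}
Let $d\geq2$, $\rho\in(0,1]$ and $10\zeta\leq\sqrt\theta\leq(1-q)\rho^2/3000$.
\begin{enumerate}
\item[(a)] If $m^2\geq\theta$, then $\Gamma\geq\theta/100$ with probability at least $1/4$.
\item[(b)] If $m^2<\theta$ and $\rho_2\geq\rho$, then $\Gamma\geq\rho^2/400$ with probability at least $\frac14\exp(-Cn\theta/\rho^2)$.
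\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the event of Lemma~\ref{lem:tilt} with $\tau=0$, some half-space has $|\hat a|\geq0.4\sqrt\theta$. By (G), some node has $|\hat a|\geq0.2\sqrt\theta$, and hence $|a|\geq0.1\sqrt\theta$.

(b) Let $|\gamma(H_1\cap H_2)|\geq\rho$, and put $a'(A)=\gamma(A\cap H_2)/\sqrt{\mu(A)}$. Apply Lemma~\ref{lem:tilt} with $\tau_i=\delta\1_{H_2}(X_i)$ and $\delta=20\sqrt\theta/\rho$. Then $a_\tau=a+\delta a'$, $\delta\leq1-q$, and $\delta+\zeta\leq\rho/100$. We work on the event \eqref{eq:tilt}.

Since $|a_\tau(H_1)|\geq19\sqrt\theta$, we have $|\hat a(H_1)|\geq9.4\sqrt\theta$. By (G), a node $A$ of depth at most one has $|\hat a(A)|\geq6.6\sqrt\theta$. This node is a half-space, so $|a(A)|<\sqrt\theta$. It follows that $\delta|a'(A)|\geq5\sqrt\theta$, that is,
\[
|a(A\cap H_2)|\geq|a'(A)|\geq\rho/4 .
\]
Now $|a_\tau-a|\leq\delta$ on every box, so $|\hat a(A\cap H_2)|\geq\rho/8-\rho/100$. A second use of (G) provides a node with $|\hat a|\geq0.08\rho$, and hence with $|a|\geq\rho/20$.
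\end{proof}

\paragraph{Optimization error} We claim that in both regimes, with or without rescaling,
\begin{equation}\label{eq:stat}
\E\min_{t<M}\rho_{2,t}\leq C\eps .
\end{equation}
We apply Lemma~\ref{lem:pair} with $\rho=\eps$. A round with $\rho_{2,t}\geq\eps$ falls under case (a) or case (b). It is therefore enough to bound the expected fraction of rounds in each case by $C\eps$.

In regime (A), take $\theta=C_0\Lambda/(\eps^3n)$ with $C_0$ large. The assumptions of the lemma hold by the condition on $n$. By \eqref{eq:budget}, the average of $\E\Gamma_t$ is at most $C\Lambda/(\eps^2n)$. The expected fractions of rounds in cases (a) and (b) are thus at most
\[
\frac{C\Lambda}{\eps^2n\theta}\leq C\eps\qquad\text{and}\qquad\frac{C\Lambda}{\eps^4n}\exp\Bigl(\frac{C\Lambda}{\eps^5}\Bigr).
\]
The second quantity is at most $\eps$ if the constant in the condition on $n$ is large enough.

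In regime (B), a tree is kept exactly when $\Gamma\geq\alpha|T|$. By Lemma~\ref{lem:descent},
\begin{equation}\label{eq:kept}
\sum_{t\text{ kept}}\nu\,\Gamma_t\leq2\log2 .
\end{equation}
Take $\theta=C_0\alpha$ with $C_0\geq100\cdot2^d$ large. The assumptions of Lemma~\ref{lem:pair} hold since $n\geq C\Lambda/\eps^6$. The trees provided by that lemma have $\Gamma\geq\theta/100\geq2^d\alpha$, so they are kept. By \eqref{eq:kept}, the expected numbers of rounds in cases (a) and (b) are at most
\[
\frac{C}{\nu\theta}\leq\frac{C\eps^2n}{\nu}\qquad\text{and}\qquad\frac{C}{\nu\eps^2}\exp\Bigl(\frac{C\Lambda}{\eps^4}\Bigr).
\]
Both are at most $C\eps M$. This proves \eqref{eq:stat}.

\paragraph{Estimation error} We claim that, for every $1$-Lipschitz function $\psi$,
\begin{equation}\label{eq:gen}
\E\max_{t<M}\,(\P-\P_n)\psi(YF_t(X))\leq C\eps .
\end{equation}
Let $D$ be the supremum, over boxes of order $d$, of the ratio $(\P(A)+\Lambda/n)/(\P_n(A)+\Lambda/n)$ and of its inverse. We use the relative Vapnik--Chervonenkis inequalities \cite[Theorem 5.1]{BBL05}. For a class of sets with shatter coefficient $\mathbb S$, they state that each of
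\[
\sup_A\frac{\P(A)-\P_n(A)}{\sqrt{\P(A)}}\qquad\text{and}\qquad\sup_A\frac{\P_n(A)-\P(A)}{\sqrt{\P_n(A)}}
\]
is at most $2\sqrt{(\log\mathbb S(2n)+\log(4/x))/n}$ with probability at least $1-x$. Since $\log\mathbb S(2n)\leq C\Lambda$, they give $\E D\leq C$.

Let $\sigma_1,\dots,\sigma_n$ be independent random signs, and put
\[
Z=\sup_A\frac{|\P_n(\sigma\1_A)|}{\sqrt{\P(A)+\Lambda/n}} .
\]
Conditionally on the data, Hoeffding's inequality and a union bound over the traces give $\E_\sigma Z^2\leq CD\Lambda/n$. Hence $\E Z^2\leq C\Lambda/n$.

For a sum of trees $F$, let $N(F)$ be the infimum of $\sum_A|c_A|\sqrt{\P(A)+\Lambda/n}$ over the representations $F=\sum_Ac_A\1_A$ by boxes of order $d$. Then $\P_n(\sigma F)\leq ZN(F)$. The contraction inequality of \cite[Lemma 5]{MZ03} states that, for $1$-Lipschitz functions $\psi_i$ and any functional $J$,
\[
\E_\sigma\sup_F\Bigl\{\sum_i\sigma_i\psi_i(F(X_i))-J(F)\Bigr\}\leq\E_\sigma\sup_F\Bigl\{\sum_i\sigma_iF(X_i)-J(F)\Bigr\}.
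\]
Symmetrization and this inequality give, for every $\kappa>0$,
\begin{equation}\label{eq:offset}
\E\sup_F\bigl\{(\P-\P_n)\psi(YF(X))-\kappa N(F)^2\bigr\}
\leq2\,\E\sup_{x\geq0}\Bigl\{Zx-\frac\kappa2x^2\Bigr\}=\frac{\E Z^2}\kappa .
\end{equation}

It remains to bound $N(F_t)$. The leaf values lie in $[-1,1]$, so $N(h_t)^2\leq CD(\P_nh_t^2+\Lambda/n)$. Let $I$ be the set of all rounds in regime (A), and the set of kept rounds in regime (B). In both cases $\nu|I|\leq C\eps^2n/\Lambda$, by the choice of $M$ or by \eqref{eq:kept}. Rescaling does not increase $N$. Hence, by the Cauchy--Schwarz inequality,
\[
\max_{t<M}N(F_t)^2\leq CD\,\frac{\eps^2n}\Lambda\sum_{t\in I}\nu\Bigl(\P_nh_t^2+\frac\Lambda n\Bigr).
\]
Conditionally on the data, the last sum has expectation at most $C$, by Lemma~\ref{lem:descent} together with \eqref{eq:budget} or \eqref{eq:kept}. So $\E\max_tN(F_t)^2\leq C\eps^2n/\Lambda$. Taking $\kappa=\Lambda/(\eps n)$ in \eqref{eq:offset} proves \eqref{eq:gen}.

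\paragraph{Conclusion} Fix $f\in\mathcal F_2$. At round $t$, we have $\P_n(gf)\leq\rho_{2,t}\|f\|_1$.

Let $\psi(z)=1/(1+e^z)$, so that $g=Y\psi(YF_t)$. Since $0\leq\psi\leq1$, we have $\psi(YF_t)(1-Yf)\leq(1-Yf)_+$. Therefore
\[
\P_n\psi(YF_t)\leq\P_n(1-Yf)_++\rho_{2,t}\|f\|_1 .
\]
Minimize over $t$, take expectations, and use \eqref{eq:stat} and \eqref{eq:gen}. Since $\Risk(F)\leq2\P\psi(YF)$, this gives \eqref{eq:hinge}.

With rescaling, the function $s\mapsto L_n(sF_t)$ attains its minimum over $[0,1]$ at $s=1$. Hence $\P_n(gF_t)\geq0$. By convexity,
\[
L_n(F_t)-L_n(f)\leq\P_n\bigl(g(f-F_t)\bigr)\leq\rho_{2,t}\|f\|_1 .
\]
Minimizing over $t$, and using \eqref{eq:stat} and \eqref{eq:gen} with $\psi=\phi$, gives \eqref{eq:oracle}. \qed

\end{document}
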